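\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\w}{\omega}
\newcommand{\sh}{\sigma}

\begin{document}

\title[Limit complexity of $\w$-limit sets]
{A short proof of the correspondence theorem for countable postcritical $\w$-limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a locally eventually onto unimodal map $f$ with critical point $c$, let $\I$ be the inverse limit of $f$ on $\w(c)$. Good, Knight and Raines determined which pairs of spaces $(\w(c),\I)$ occur when $\I$ is countably infinite. We give a short proof of their theorem. The examples come from changing the symbols of a sequence on a sparse set of coordinates. The main restriction comes from the fact that the shift is not injective on an infinite one-sided subshift. The proof also determines which periodic orbits can form the top levels of the two spaces.
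\end{abstract}

\maketitle

\section{Introduction}

Consider a unimodal map $f$ of the interval, with critical point $c$. Much of the work on the inverse limits of such maps was prompted by Ingram's Conjecture, now a theorem of Barge, Bruin and \v Stimac \cite{BBS}. An important feature of these spaces is the subset
$$\I=\varprojlim\{\w(c),f|_{\w(c)}\}.$$
For tent map cores it consists of the \emph{inhomogeneities}, or \emph{folding points}, near which the space fails to be a product of a Cantor set and an arc \cite{Raines,AABC}.

If $\I$ is countably infinite, then so is $\w(c)$. A countable compact metric space is described by two invariants. Remove its isolated points repeatedly, transfinitely if necessary, until a finite nonempty set remains. The number of steps is the \emph{limit height}, and what remains is the \emph{top level}. The height and the size of the top level determine the space.

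Good, Knight and Raines showed in \cite{GKR06} that the heights of $\w(c)$ and $\I$ cannot be limit ordinals. In \cite{GKR} they found all possible values of the four invariants for locally eventually onto maps. Their proof, the only one we know, obtains the examples from two families of kneading sequences indexed by labeled well-founded trees. It lists the resulting itineraries and computes the limit type of each. The restrictions require a case analysis of the itineraries near the top level of $\I$.

We reprove the whole theorem by working with derived sets in place of individual itineraries. For the examples, we insert a compact set of the required height into a subshift, so that neither trees nor an induction on limit types is needed. For the restrictions, we show that if $\I$ has height at least $2$, then the projection of its top level meets the second derived set of $\w(c)$. This follows by compactness from two short lemmas, and it replaces both of the long arguments in \cite[Section 6]{GKR}.

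Several ideas are taken from \cite{GKR}: the passage to symbolic dynamics, the comparison of heights by projection, the role of the orbits of periods $1$ and $2$, and the observation that information written leftwards in an itinerary can be hidden from $\w(c)$. No result of that paper is assumed. We quote only two classical facts: the classification of countable compact metric spaces, and that tent map cores of slope greater than $\sqrt2$ are locally eventually onto.

\medskip

Section \ref{prelims} translates the problem into one about subshifts, and Section \ref{count} collects the facts we need about derived sets. In Section \ref{corr} we state the theorem and reduce it to a statement about periodic orbits. The two halves of that statement are proved in Sections \ref{constructions} and \ref{restrictions}. The last section recovers the example from \cite{GKR} in which $\w(c)$ is countable and $\I$ is not.

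\section{Preliminaries}\label{prelims}

A continuous map $f:[0,1]\to[0,1]$ is \emph{unimodal}, with critical point $c\in(0,1)$, if it is strictly increasing on $[0,c]$ and strictly decreasing on $[c,1]$. It is \emph{locally eventually onto} (l.e.o.) if each nondegenerate interval is mapped onto $[0,1]$ by some iterate. The set $\w(x)$ consists of the subsequential limits of the orbit of $x$. If that orbit avoids $c$, the \emph{itinerary} of $x$ is the sequence whose $k$th term is $0$ when $f^k(x)<c$ and $1$ when $f^k(x)>c$.

Let $\N=\{0,1,\dots\}$ and let $\sh$ be the left shift, $(\sh y)_i=y_{i+1}$. A \emph{one-sided} or \emph{two-sided subshift} is a closed subset of $\{0,1\}^\N$ or $\{0,1\}^\Z$ that $\sh$ maps \emph{onto} itself. Its \emph{words} are the finite blocks that occur in its points, and they determine it. For $t\in\{0,1\}^\N$, the set $\w(t)$ is the subshift whose words are those that occur infinitely often in $t$.

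Let $\pi:\{0,1\}^\Z\to\{0,1\}^\N$ delete the negative coordinates. Each one-sided subshift $X$ equals $\pi Y$ for a unique two-sided subshift $Y$. This $Y$ has the same words as $X$ and is homeomorphic to $\varprojlim\{X,\sh\}$. A finite subshift is permuted by $\sh$, so it is a union of periodic orbits. Thus $X$ is finite if and only if $Y$ is. Note also that $\pi$ and $\sh$ are injective on the set of periodic sequences.

\begin{lemma}\label{coding}
Let $f$ be unimodal and l.e.o., with $\I$ countably infinite. Then the itinerary map conjugates $f|_{\w(c)}$ to the shift on a set $\w(t)$, where $t\in\{0,1\}^\N$ and $0^\infty\notin\w(t)$.
\end{lemma}

\begin{proof}
Since $f$ maps $\w(c)$ onto itself, $\w(c)$ is an image of $\I$ and is countable. It is infinite, since otherwise $f$ would permute it and $\I$ would be finite. So the orbit of $c$ is infinite. If $c\in\w(c)$, this orbit would lie in $\w(c)$, making $\w(c)$ perfect and hence uncountable. Therefore the orbit closure of $f(c)$ avoids $c$, and the itinerary map is continuous on it. The map is also injective, because if two points shared an itinerary, no image of the interval between them would contain $c$. Take $t$ to be the itinerary of $f(c)$.

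If $0^\infty\in\w(t)$, then $f$ has a fixed point $p<c$. The interval $[0,p]$ is mapped into itself, so $p=0$. As $f$ is l.e.o., $0$ has a second preimage, which can only be $1$. But $f(c)=1$, so the orbit of $c$ is finite, a contradiction.
\end{proof}

We write $Y_f$ for the two-sided subshift with $\pi Y_f=\w(t)$. With $\simeq$ denoting homeomorphism, we have
$$\w(c)\simeq\pi Y_f\qquad\text{and}\qquad\I\simeq Y_f.$$

For the converse, let $T_s(x)=1-s|x|$, with critical point $0$. The restriction of $T_s$ to $[1-s,1]$, rescaled to $[0,1]$, is the \emph{tent map core} of slope $s$. It is l.e.o.\ for $\sqrt2<s\le2$; see \cite{BB} or \cite[Section 3]{AABC}. The series in the next proof is a form of the invariant coordinate of Milnor and Thurston \cite{MT}.

\begin{lemma}\label{tent}
Let $t\in\{0,1\}^\N$ with $0^\infty\notin\w(t)$. Then there is an l.e.o.\ tent map core $f$ whose itinerary map conjugates $f|_{\w(c)}$ to the shift on $\w(t)$.
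\end{lemma}

\begin{proof}
For $3/2\le s\le2$ and $y\in\{0,1\}^\N$, put
$$\phi_s(y)=-\sum_{k\ge0}(-1)^{y_0+\dots+y_k}s^{-k-1}.$$
This is continuous in $(s,y)$, and $\phi_s(y)=(2y_0-1)(1-\phi_s(\sh y))/s$. So whenever $\phi_s(\sh y)<1$, the number $\phi_s(y)$ is negative or positive according as $y_0$ is $0$ or $1$, and $T_s(\phi_s(y))=\phi_s(\sh y)$.

Now $\phi_2(y)<1$ unless $y=10^\infty$, and $10^\infty$ is not in the orbit closure $K$ of $t$. By compactness there is $s_0\in[3/2,2)$ such that $\phi_s<1$ on $K$ for all $s\in[s_0,2]$. For these $s$ we have $T_s\phi_s=\phi_s\sh$ on $K$, and $\phi_s(y)$ has itinerary $y$ for each $y\in K$. In particular $\phi_s$ embeds $K$. By induction on $r\ge1$ we also have $\phi_s(0^rt)<0$ and $T_s^r(\phi_s(0^rt))=\phi_s(t)$.

As $r\to\infty$, $\phi_{s_0}(0^rt)$ tends to $-1/(s_0-1)$, which is less than $1-s_0$. On the other hand, $\phi_2(0^rt)>-1$ for every $r$. So for large $r$ the intermediate value theorem gives $s\in(s_0,2)$ with $\phi_s(0^rt)=1-s=T_s^2(0)$. Then $T_s^{r+2}(0)=\phi_s(t)$, and $\phi_s$ carries $\w(t)$ onto the $\w$-limit set of the critical point.
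\end{proof}

\section{Derived Sets and Limit Heights}\label{count}

For a metric space $A$, let $A'$ be its set of non-isolated points. Put $A^{(0)}=A$ and $A^{(\gamma+1)}=(A^{(\gamma)})'$, and take intersections at limit ordinals. A routine induction shows that these operations preserve inclusions and commute with finite unions of closed sets. They are also local: $(A\cap O)^{(\gamma)}=A^{(\gamma)}\cap O$ when $O$ is open.

If $A$ is compact and countably infinite, there is a unique countable ordinal $\rho\ge1$ for which $A^{(\rho)}$ is finite and nonempty. We call $\rho$ the \emph{height} of $A$ and $A^{(\rho)}$ its \emph{top level}. The theorem of Mazurkiewicz and Sierpi\'nski \cite{MS} says that $A$ has height $\rho$ and $n$ points in its top level if and only if $A$ is homeomorphic to the ordinal $\w^\rho\cdot n+1$.

We shall use repeatedly that $h(\bigcap A_i)=\bigcap h(A_i)$ when $h$ is continuous and the $A_i$ form a chain of compact sets.

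\begin{lemma}\label{proj}
If $A$ is compact and $h$ is a continuous map from $A$ to a metric space, then $(hA)^{(\gamma)}\subseteq h(A^{(\gamma)})$ for every $\gamma$. If $A$ is a subshift, then so is every $A^{(\gamma)}$.
\end{lemma}

\begin{proof}
If distinct points $h(a_k)$ converge to $b$, then the $a_k$ are distinct and accumulate at a preimage of $b$. So $(hA)'\subseteq h(A')$, and the first statement follows by induction. For a subshift it gives $A^{(\gamma)}\subseteq\sh(A^{(\gamma)})$. The reverse inclusion also follows by induction, since the finite-to-one map $\sh$ takes limit points to limit points.
\end{proof}

\section{The Correspondence Theorem}\label{corr}

\begin{theorem}[Good, Knight and Raines {\cite[Theorem 4.1]{GKR}}]\label{main}
If $f$ is unimodal and l.e.o.\ and $\I$ is countably infinite, then there are countable ordinals $\alpha\le\beta$ and positive integers $n,m$ with
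$$\w(c)\simeq\w^{\alpha+1}\cdot n+1,\qquad\I\simeq\w^{\beta+1}\cdot m+1.$$
The values that occur are exactly the following, and each occurs for a tent map core:
\begin{enumerate}
\item $0=\alpha=\beta$ and $n=m$;
\item $1=\alpha=\beta$, $n\le m$ and $(n,m)\ne(1,2),(2,4)$;
\item $1=\alpha<\beta$ and $(n,m)\ne(1,2),(2,1),(2,4),(4,2)$;
\item $1<\alpha=\beta$, $n\le m$ and $(n,m)\ne(1,2),(2,4)$;
\item $1<\alpha<\beta$, with $n$ and $m$ arbitrary.
\end{enumerate}
\end{theorem}

The cases are numbered as in the arXiv version of \cite{GKR}. The condition $n\ge2$ in case (4c) there should read $n>2$, as case (4b) shows.

It is easier to prove a more precise statement. Say that a two-sided subshift $Y$ has \emph{type} $(\alpha,P;\beta,Q)$ if $\alpha,\beta$ are countable ordinals, $P,Q$ are finite nonempty two-sided subshifts, and
$$(\pi Y)^{(\alpha+1)}=\pi P,\qquad Y^{(\beta+1)}=Q.$$

\begin{theorem}\label{types}
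If $f$ is unimodal and l.e.o.\ and $\I$ is countably infinite, then $Y_f$ has a type. The types that occur are exactly those in which $0^\Z\notin P\cup Q$ and one of the following holds:
\begin{enumerate}
\item[(A)] $0=\alpha=\beta$ and $P=Q$;
\item[(B)] $1\le\alpha=\beta$ and $P\subseteq Q$;
\item[(C)] $1=\alpha<\beta$ and $P\cap Q\ne\emptyset$;
\item[(D)] $1<\alpha<\beta$.
\end{enumerate}
Each of them occurs for a tent map core.
\end{theorem}

This follows from Lemmas \ref{coding} and \ref{tent} together with Theorems \ref{exist} and \ref{restrict} below.

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{types}]
We need only find the possible sizes $n=|P|$ and $m=|Q|$. Let $O_1=\{1^\Z\}$, let $O_k$ be the orbit of $(01^{k-1})^\Z$ for $k\ge2$, and let $O_k^*$ be the orbit of $(001^{k-2})^\Z$ for $k\ge3$. These orbits are distinct, and each has the size given by its subscript. So (A) gives (1) and (D) gives (5).

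For $k\le l$, the orbit $O_k$ is contained in the following set of size $l$:
$$O_k\ \text{ if }l=k,\qquad O_k\cup O_{l-k}\ \text{ if }k<l\ne2k,\qquad O_k\cup O_k^*\ \text{ if }l=2k\ge6.$$
Hence $P$ and $Q$ can be chosen nested unless $\{n,m\}$ is $\{1,2\}$ or $\{2,4\}$. In those two cases they must be disjoint. Indeed, $O_2$ is the only subshift of size $2$ that omits $0^\Z$. A subshift that omits $0^\Z$ and meets $O_2$ contains $O_2$, and so cannot have size $1$ or $4$. Thus (B) gives (2) and (4), and (C) gives (3).
\end{proof}

\section{The Constructions}\label{constructions}

The aim of this section is the following.

\begin{theorem}\label{exist}
Let $\alpha,\beta$ be countable ordinals and let $P,Q$ be finite nonempty two-sided subshifts omitting $0^\Z$. Suppose that one of {\rm(A)--(D)} holds. Then there is a countably infinite subshift $Y$ of type $(\alpha,P;\beta,Q)$ such that $0^\infty\notin\pi Y$ and $\pi Y=\w(t)$ for some $t$.
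\end{theorem}

We add two-sided sequences coordinatewise modulo $2$, and write $e_i$ for the sequence whose only $1$ is at coordinate $i$. Let $u|v$ be the sequence that agrees with $u$ at the negative coordinates and with $v$ elsewhere.

Let $U$ and $V$ be periodic orbits other than $\{0^\Z\}$. Choose $u\in U$ and $v\in V$, and put
$$z=u|v\ \text{ if }U\ne V,\qquad z=u+e_0\ \text{ if }U=V.$$
The shifts of $z$ are distinct, and their set of limit points is $U\cup V$.

Let $D$ be one of the sets $D_+=\{2^k:k\in\N\}$ and $D_-=-D_+$. We use $D_+$ only when $U=V$. The sequences that vanish outside $D$ form a group homeomorphic to the Cantor set. Given a countable ordinal $\gamma$, choose in this group a countable compact set $C$ with $C^{(\gamma)}=\{0^\Z\}$. (Embed $\w^\gamma+1$, or a single point if $\gamma=0$, and translate.) Define
$$C_j=\sh^j(z+C),\qquad G=\overline{\bigcup_{j\in\Z}C_j}.$$
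We denote the subshift $G$ by $G_+(U;\gamma)$ if $D=D_+$, and by $G_-(U,V;\gamma)$ if $D=D_-$. Coding a closed set by increasingly sparse marks is a familiar device for countable subshifts; compare \cite{CDTW}. The choice of $D_-$ corresponds to the reversal of path labels in \cite{GKR}.

\begin{lemma}\label{block}
The subshift $G$ is countable and omits $0^\Z$. Moreover:
\begin{enumerate}
\item $G^{(\gamma+1)}=U\cup V$;
\item if $D=D_+$, then $(\pi G)^{(\gamma+1)}=\pi U$;
\item if $D=D_-$, then $(\pi G)''\subseteq\pi U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set
$$L=U\cup V\cup\{y+e_i:y\in U,\ i\in\Z\}$$
is countable and closed, and $L'=U$. Fix $M$. When $|j|$ is large, the interval $[j-M,j+M]$ contains at most one element of $D$, and it contains none if $D=D_-$ and $j>0$. So every point of $C_j$ agrees on $[-M,M]$ with a point of $L$. Hence
\begin{equation}\label{escape}
\text{if $y^k\in C_{j_k}$, $|j_k|\to\infty$ and $y^k\to y$, then $y\in L$.}
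\end{equation}
In particular $G\subseteq L\cup\bigcup_jC_j$, so $G$ is countable. It omits $0^\Z$, because $L$ does and $z$ has a $1$ outside $D$.

(1) By \eqref{escape}, near any point outside $L$ the set $G$ coincides with a finite union of the sets $C_j$. Since $C_j^{(\gamma)}=\{\sh^jz\}$, we get
$$\{\sh^jz:j\in\Z\}\subseteq G^{(\gamma)}\subseteq\{\sh^jz:j\in\Z\}\cup L.$$
The sets on the left and on the right both have $U\cup V$ as their set of limit points.

(2) For $j\le0$ the map $\pi$ is injective on $C_j$, so $(\pi G)^{(\gamma)}$ contains $\pi\sh^jz=\pi(\sh^ju+e_{-j})$. Every point of $\pi U$ is a limit point of these sequences, so $\pi U\subseteq(\pi G)^{(\gamma+1)}$. The reverse inclusion follows from (1) and Lemma \ref{proj}.

(3) As $D_-$ is bounded above, each $\pi C_j$ is finite. So \eqref{escape} and compactness give $(\pi G)'\subseteq\pi L$. By Lemma \ref{proj}, $(\pi G)''\subseteq\pi(L')=\pi U$.
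\end{proof}

The next lemma is a special case of the description of $\w$-limit sets in shift spaces in \cite{BGKR}, and has the usual proof by concatenation.

\begin{lemma}\label{omega}
Let $Y$ and $R$ be nonempty two-sided subshifts such that $u|v\in Y$ for all $u,v\in R$. Suppose that each word of $Y$ occurs in a point of $Y$ whose left and right halves both contain arbitrarily long words of $R$. Then $\pi Y=\w(t)$ for some $t$.
\end{lemma}

\begin{proof}
List the words of $Y$ as $w_1,w_2,\dots$, repeating each infinitely often. Extend $w_k$ on both sides to a word $A_k$ of $Y$ that begins and ends with words of $R$ of length $k$. Put $t=A_1A_2\cdots$. Every word of $Y$ occurs infinitely often in $t$. Conversely, a word of length $\ell$ that starts in $A_k$, with $k\ge\ell$, either lies within $A_k$ or is a concatenation of two words of $R$. In the second case it occurs in some $u|v$. So in both cases it is a word of $Y$.
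\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Choose a periodic orbit $U\subseteq Q$, taking it in $P\cap Q$ in cases (A)--(C). Let $R=P\cup Q$, and let $S$ consist of all shifts of the sequences $u|v$ with $u,v\in R$. Then $S$ is a countable subshift with $S'\subseteq R$. With $V$ ranging over periodic orbits, put
$$Y_+=\bigcup_{V\subseteq P}G_+(V;\alpha),\qquad Y_-=\bigcup_{V\subseteq Q}G_-(U,V;\beta),\qquad Y=S\cup Y_+\cup Y_-.$$
This is a countably infinite subshift omitting $0^\Z$, so $0^\infty\notin\pi Y$. Each word of $Y$ occurs in a point of $S$ or of one of the sets $z+C$. Both halves of such a point contain arbitrarily long words of $R$, so Lemma \ref{omega} gives $\pi Y=\w(t)$.

We read off the type from Lemma \ref{block}. First, $Y_-^{(\beta+1)}=Q$. The sets $Y_+^{(\beta+1)}$ and $S^{(\beta+1)}$ are empty if $\alpha<\beta$, and lie in $R=Q$ if $\alpha=\beta$. Thus $Y^{(\beta+1)}=Q$.

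Next, $(\pi Y_+)^{(\alpha+1)}=\pi P$, so it remains to check that $E=\pi(S\cup Y_-)$ satisfies $E^{(\alpha+1)}\subseteq\pi P$. If $\alpha=0$, then $E'\subseteq\pi(Y')=\pi Q=\pi P$. If $\alpha=1$, then $E''\subseteq\pi U\subseteq\pi P$. If $\alpha>1$, then $E^{(\alpha+1)}$ is empty, because $E''\subseteq\pi U$ is finite.
\end{proof}

\section{Restrictions on the Heights and Top Levels}\label{restrictions}

We now show that no other types occur.

\begin{theorem}\label{restrict}
Let $Y$ be a countably infinite two-sided subshift with $\pi Y=\w(t)$ for some $t$. Then $Y$ has a type, and this type satisfies one of {\rm(A)--(D)}.
\end{theorem}

For a one-sided subshift $X$, consider the compact set of points at which backward orbits branch, often called the left special points:
$$B(X)=\{x\in X:0x\in X\text{ and }1x\in X\}.$$
The first part of the next lemma is classical; see \cite{CK}. The exclusion of limit heights that we draw from the second part is known both for inhomogeneities \cite{GKR06} and for subshifts \cite{BJ,CDTW}.

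\begin{lemma}\label{branch}
\begin{enumerate}
\item A one-sided subshift $X$ is infinite if and only if $B(X)\ne\emptyset$. In that case it contains a nonperiodic point.
\item The intersection of a nonempty chain of infinite subshifts is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $X$ is finite, then $\sh$ permutes it, so $B(X)=\emptyset$. If $B(X)=\emptyset$, then the compact sets $\{x:0x\in X\}$ and $\{x:1x\in X\}$ are disjoint. So for some $k$, each symbol of a point of $X$ is determined by the next $k$ symbols. Then $X$ has at most $2^k$ words of each length, and hence at most $2^k$ points. Finally, $0x$ and $1x$ cannot both be periodic.

(2) For one-sided subshifts $X_i$, the intersection is a subshift by compactness, and $B(\bigcap X_i)=\bigcap B(X_i)\ne\emptyset$. For two-sided subshifts, apply $\pi$.
\end{proof}

\begin{lemma}\label{finite}
Let $Z$ be a two-sided subshift. If $(\pi Z)'$ is finite, then so is $Z'$.
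\end{lemma}

\begin{proof}
Let $X=\pi Z$. The subshift $X'$ is finite, so its points are periodic and $B(X')=\emptyset$. Since $B(X)'\subseteq B(X')$, the set $B(X)$ is finite.

Let $x\in X$ be nonperiodic. The sets $\{y\in X:\sh^ky=x\}$, $k\in\N$, are pairwise disjoint, so there is $N$ such that they miss $B(X)$ for all $k\ge N$. A point of $Z\cap\pi^{-1}(x)$ is therefore determined by its coordinates $-N,\dots,-1$, and this fiber is finite. It is also open in $Z$, since $x\notin X'$. So it misses $Z'$.

Thus the subshift $\pi(Z')$ contains only periodic points. It is finite by Lemma \ref{branch}(1), and hence so is $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restrict}]
Let $X=\pi Y$. Both $X$ and $Y$ are countably infinite. If either had limit ordinal height, its finite top level would be the intersection of a chain of infinite subshifts, contrary to Lemma \ref{branch}(2). So the heights are successors, and $Y$ has a type $(\alpha,P;\beta,Q)$. By Lemma \ref{proj}, $\pi P\subseteq\pi(Y^{(\alpha+1)})$. Hence $\alpha\le\beta$, and $P\subseteq Q$ if $\alpha=\beta$.

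The main step is to show that
\begin{equation}\label{key}
\text{if $\beta\ge1$, then $X''\cap\pi Q\ne\emptyset$.}
\end{equation}
For $\gamma<\beta$ the set $Y^{(\gamma+1)}$ is infinite. By Lemma \ref{finite}, applied to $Z=Y^{(\gamma)}$, so is the subshift
$$X_\gamma=\bigl(\pi(Y^{(\gamma)})\bigr)'\subseteq X'\cap\pi(Y^{(\gamma+1)}).$$
The $X_\gamma$ decrease, so $W=\bigcap_{\gamma<\beta}X_\gamma$ is infinite by Lemma \ref{branch}(2). Since $\bigcap_{\gamma<\beta}Y^{(\gamma+1)}=Y^{(\beta)}$, we have $W\subseteq X'\cap\pi(Y^{(\beta)})$. Taking one more derived set and using Lemma \ref{proj} gives
$$\emptyset\ne W'\subseteq X''\cap\pi Q,$$
which proves \eqref{key}.

If $\alpha=1$, then $X''=\pi P$, so \eqref{key} gives $P\cap Q\ne\emptyset$. If $\alpha=0$, then $X''=\emptyset$, so \eqref{key} gives $\beta=0$.

It remains to show that $Q\subseteq P$ when $\alpha=0$. As $X'=\pi P$, it is enough to check the standard fact that no periodic point of the infinite set $X=\w(t)$ is isolated (compare \cite[Chapter IV]{BC}). Suppose that $x$ has period $p$ and is the only point of $X$ beginning with $w=x_0\dots x_{\ell-1}$. From some position on, every word of length $\ell+p$ in $t$ is a word of $X$. The word $w$ occurs beyond that position. Each such occurrence must continue as $x_0\dots x_{\ell+p-1}$, and so is followed by another occurrence $p$ places later. Then $x$ is a tail of $t$ and $X$ is finite, a contradiction.
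\end{proof}

Theorems \ref{types} and \ref{main} are now proved.

\section{A Countable $\w$-limit Set with an Uncountable Inverse Limit}

The construction of Section \ref{constructions} also gives the last example of \cite{GKR}.

\begin{theorem}[{\cite[Section 7]{GKR}}]
There is an l.e.o.\ tent map core for which $\w(c)\simeq\w^2+1$ and $\I$ is a Cantor set.
\end{theorem}

\begin{proof}
Form $G$ with $U=V=\{1^\Z\}$ and $D=D_-$, but let $C$ consist of all sequences that vanish outside $D$. Then $G$ is the closure of a union of Cantor sets in $\{0,1\}^\Z$, so it is a Cantor set. The proofs that $0^\Z\notin G$ and $(\pi G)''\subseteq\{1^\infty\}$ used only that the points of $C$ vanish outside $D$, so both statements still hold. In particular $\pi G$ is countable. By Lemma \ref{finite}, $(\pi G)'$ is infinite, and hence $\pi G\simeq\w^2+1$. Now apply Lemma \ref{omega} with $R=U$, followed by Lemma \ref{tent}.
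\end{proof}

\end{document}
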